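\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\G}{\mathfrak G}
\newcommand{\D}{\mathfrak D}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{\large\bf DEFORMATIONS OF PHOTONIC CRYSTALS\\ AND THE COMPLETENESS OF THE CHERN NUMBERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A photonic insulator is a periodic medium in which Maxwell's equations have a complete band gap. The number $n$ of bands below the gap and their Chern numbers are unchanged by deformations which keep the gap open. We prove that, for the full three-dimensional Maxwell equations, there are no other invariants. Only the permittivity is deformed, and the period lattice is fixed. For each $n\ge2$: (1) the isotropic dielectrics with a gap above band $n$ form a nonempty, path connected set, and (2) the corresponding magneto-optic media have exactly one path component for each triple of Chern numbers, however small the allowed magneto-optic effect. More generally, we identify the weak homotopy types of these spaces, taking into account the polarization singularity at zero frequency. It follows that two photonic insulators can be joined by a slowly varying domain wall with no edge states near the given frequency if and only if their invariants agree. The proof realizes nonlocal effective media, continuously in parameters, by insulated dielectric coils.
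\end{abstract}

\section{Introduction}

A {\it photonic insulator} is a periodic medium in which no electromagnetic wave propagates at the frequencies of some interval. Haldane and Raghu \cite{HR} observed that, in the presence of a magneto-optic effect, the bands below such a gap may carry nonzero {\it Chern numbers}, and that an interface across which these numbers change then guides one-way {\it edge states}; see also \cite{Wang}. The underlying bulk-edge correspondence is proven for scalar continuum models in \cite{Drouot} and for 2D photonic crystals in \cite{FSB}. Chaban, Marzuola and Weinstein \cite{CMW} analyze the edge states of a scalar model of a square lattice medium and of its linear deformations. The deformation changes the band degeneracies and the effective equations, but the Chern numbers, and with them the two gap-traversing edge state curves, persist.

Such results rest on one implication: media related by a gap-preserving deformation have equal Chern numbers. This article concerns the converse. {\it If two photonic insulators have the same Chern numbers, can one material be deformed into the other without closing the gap?} A negative answer would mean that there are photonic phases, and edge states forced by them, which band topology does not detect.

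For abstract Hamiltonians the converse is well understood. It goes back to Avron, Seiler and Simon \cite{ASS}, it underlies the periodic table \cite{Kitaev}, and it is established for classes of projections and of lattice operators in \cite{GMP,CS}. The homotopies in these works move freely among operators, and their intermediate stages need not describe a material. In a photonic crystal one controls only the permittivity, which acts pointwise, must be positive, and breaks time-reversal symmetry weakly if at all. There is a second difficulty, particular to light. The two lowest bands reach zero frequency at quasimomentum $k=0$, where their polarization planes have no limit. Hence the bands below a gap {\it do not form a vector bundle} over the Brillouin zone \cite{DL1}. These bands are set aside in the symmetry classification of De Nittis and Lein \cite{DL2}. Their space group representations are analyzed in \cite{WL,CPJS}.

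We resolve both difficulties for the full Maxwell equations in three dimensions. To our knowledge, the path components of the space of photonic insulators had not been determined for any gap, even for isotropic dielectrics.

\subsection{Summary of results}

\begin{itemize}
\item {\it Dielectric media:} Any two scalar permittivities with the same period lattice and a gap above the same band are joined by a path of such permittivities (Theorem \ref{thm:class}).

\item {\it Magneto-optic media:} The band index and three Chern numbers are complete invariants. Every triple of integers occurs in every gap, including the lowest one, at arbitrarily weak gyrotropy (Theorem \ref{thm:class}). Numerical designs with large Chern numbers, based on Weyl points and supercells, appear in \cite{Dev}.

\item {\it Families of media:} The space of photonic insulators is weakly homotopy equivalent to an explicit space of projections (Theorem \ref{thm:main}). Thus cycles and higher-dimensional families of media have no further invariants either.

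\item {\it Edge states:} Slowly varying domain walls, of arbitrary shape, can be made gapped exactly when the invariants of the two sides agree (Theorem \ref{thm:wall}).

\item {\it Effective media:} The main step is to approximate a class of media with a nonlocal magnetic response by ordinary permittivities, in the norm resolvent sense and continuously in parameters (Theorem \ref{thm:real}).
\end{itemize}

Several ingredients have antecedents. Longitudinal bands are used to regularize the point $k=0$ in \cite{CPJS}. Resonant loops as a source of artificial magnetism go back to \cite{Pendry}; see \cite{BBF} for dielectric resonators and \cite{Milton} for the realization of local tensors. Thin fibers produce nonlocal limits of scalar diffusion equations in \cite{CES}. Our magneto-optic junction is a dielectric analogue of the Hall plate gyrator \cite{Wick}.

\subsection{Outline of article}

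\begin{itemize}
\item Section \ref{sec:model} introduces the media and states the results.
\item Section \ref{sec:fb} treats the zero-frequency singularity and defines the Chern numbers.
\item Section \ref{sec:eff} introduces the effective media, and Section \ref{sec:coils} realizes them by coils.
\item Sections \ref{sec:deform} and \ref{sec:wall} prove the results on deformations and on domain walls.
\item Section \ref{sec:open} discusses limitations and open problems.
\end{itemize}
Two propositions, one topological and one variational, are proven in Appendices \ref{apx:top} and \ref{apx:junction}.

\subsection{Notation and conventions}

\begin{itemize}
\item $\Lambda=\Z v_1\oplus\Z v_2\oplus\Z v_3$ is any fixed lattice. We write $x=\sum y_jv_j$ and $\Omega=\{0<y_j<1\}$. The Brillouin torus is $\T^3$, with coordinates $k_j=k\cdot v_j$ modulo $2\pi$.
\item $L^2(\R^3;\C^3)=\G\oplus\D$, where $\G$ consists of the curl-free fields and $\D$ of the divergence-free fields.
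\item A bounded $\Lambda$-periodic operator $X$ has Floquet-Bloch fibers $X(k)$ acting in $L^2(\Omega;\C^3)$. We call $X$ {\it continuous} if $k\mapsto X(k)$ is norm continuous on $\T^3$. The continuous operators with compact fibers form the algebra $\mathscr K$.
\item $\overline X$ is defined by $\overline Xf=\overline{X\bar f}$, and $X$ is {\it real} if $\overline X=X$.
\item For a Hermitian matrix $\mathsf C$, we write $\mathsf C[\beta]=\beta^*\mathsf C\beta$. For a matrix function $\ep\ge0$,
\[
\ep[E]=\int \overline E\cdot\ep E\,dx,\qquad \ep^\flat[E]=\inf_{G\in\G}\ep[E+G].
\]
\end{itemize}

\section{Overview of the model and results}\label{sec:model}

\subsection{Periodic media with a spectral gap}

Fix $0\le\gamma<1$. Let $\mathscr E_\gamma$ be the convex cone of smooth, $\Lambda$-periodic, positive definite permittivities
\begin{equation}\label{eq:eps}
\ep(x)E=a(x)E+i\,g(x)\times E,\qquad a(x)\in\R,\quad g(x)\in\R^3,\quad |g|\le\gamma a,
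\end{equation}
with the $C^\infty$ topology. The parameter $\gamma$ bounds the magneto-optic effect, and $\mathscr E_0$ consists of the isotropic dielectrics. The permeability equals $1$. A time-harmonic magnetic field solves $M_\ep H=\omega^2H$, where
\[
M_\ep=\curl\,\ep^{-1}\curl
\]
is defined by its quadratic form on $H(\curl)$. Its kernel is $\G$. For $k\ne0$, the fiber of $M_\ep$ has compact resolvent on divergence-free fields, with eigenvalues $0<\omega_1(k)^2\le\omega_2(k)^2\le\cdots$.

\begin{definition}{\rm (Photonic insulators.)}
$\mathscr I_{n,\gamma}$ is the set of $\ep\in\mathscr E_\gamma$ with $\sup_k\omega_n(k)<1<\inf_k\omega_{n+1}(k)$. For such $\ep$, we set $P_\ep=\mathbf 1_{[0,1)}(M_\ep)$.
\end{definition}

\noindent Placing the gap at $\omega=1$ is only a normalization. Since $M_{c\ep}=c^{-1}M_\ep$, the set of all media whose $n$th gap is open is homotopy equivalent to $\mathscr I_{n,\gamma}$.

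\subsection{Deformations of gapped media}

The first $n$ bands form a vector bundle over $\T^3\setminus\{0\}$. Its Chern numbers on the three tori $\{k_j=\pi\}$ make up the {\it Chern vector} $c(\ep)\in\Z^3$.

\begin{theorem}\label{thm:class}{\rm (Classification of photonic insulators.)}
The set $\mathscr I_{n,\gamma}$ is empty for $n<2$. For every $n\ge2$:
\begin{enumerate}
\item $\mathscr I_{n,0}$ is nonempty and path connected.
\item For every $0<\gamma<1$, the Chern vector is a bijection from the set of path components of $\mathscr I_{n,\gamma}$ onto $\Z^3$.
\end{enumerate}
\end{theorem}

This follows from a comparison with a space which contains no reference to a material.

\begin{definition}
$\mathscr P_n$ is the space of continuous periodic orthogonal projections $P$ such that, for each $k\ne0$, $\Ran P(k)$ contains the fiber $\G(k)$ with codimension $n$. It carries the norm topology. Its real elements form $\mathscr P_n^\R$.
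\end{definition}

\begin{theorem}\label{thm:main}{\rm (Homotopy type.)}
The map $\ep\mapsto P_\ep$ is a weak homotopy equivalence $\mathscr I_{n,0}\to\mathscr P_n^\R$. For each $0<\gamma<1$, it is a weak homotopy equivalence $\mathscr I_{n,\gamma}\to\mathscr P_n$.
\end{theorem}

\noindent That is, it induces a bijection of path components and isomorphisms of all homotopy groups.

\begin{remark}\label{rmk:gap}{\rm (Width of the gap.)}
The gyrotropy does not limit the Chern vector, but it does limit the gap. Replacing $g$ by $sg$, with $0\le s\le1$, multiplies each $\omega_j(k)^2$ by a factor in $[1-\gamma,1+\gamma]$, by the min-max principle. A gapped medium with $g=0$ has $c=0$. Hence $c(\ep)\ne0$ implies $\inf\omega_{n+1}^2/\sup\omega_n^2\le(1+\gamma)/(1-\gamma)$.
\end{remark}

\subsection{Joining gapped media by a domain wall}

Let $\ep_{\pm1}\in\mathscr I_{n_\pm,\gamma}$. A {\it transition} is a continuous path $t\in[-1,1]\mapsto\ep_t\in\mathscr E_\gamma$ between them. A {\it domain wall function} is a Lipschitz function $\chi:\R^3\to[-1,1]$ whose range contains $(-1,1)$. An example is $\tanh(x_1)$, but the wall may have any direction and may be curved. For $\delta>0$, the edge operator is
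\[
M^\delta_{\rm edge}=\curl\,\bigl(\ep_{\chi(\delta x)}(x)\bigr)^{-1}\curl .
\]

\begin{theorem}\label{thm:wall}{\rm (Domain walls without edge states.)}
\begin{enumerate}
\item Suppose $n_+=n_-$ and $c(\ep_1)=c(\ep_{-1})$. Then there are a transition and an open interval $I\ni1$ such that, for every domain wall function, $\spec(M^\delta_{\rm edge})\cap I=\emptyset$ for all sufficiently small $\delta$.
\item Otherwise, for every transition and every domain wall function, $\dist(1,\spec(M^\delta_{\rm edge}))\to0$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

\section{Floquet-Bloch theory at zero frequency}\label{sec:fb}

\subsection{Continuity of the spectral projection}

We work with the bounded operator
\begin{equation}\label{eq:S}
S_\ep=M_\ep(1+M_\ep)^{-1}=\curl\,(\curl^2+\ep)^{-1}\curl .
\end{equation}
The frequency $\omega=1$ corresponds to the spectral value $1/2$, and $P_\ep=\mathbf 1_{[0,1/2)}(S_\ep)$. Conjugation by $e^{ik\cdot x}$ turns the fiber of $\curl$ into $\curl+ik\times{}$, acting on the fixed space of periodic $H(\curl)$ fields. The form $\curl^2+\ep$ is coercive there. Hence $S_\ep(k)$ is norm continuous in $(\ep,k)$, including at $k=0$. For $\ep\in\mathscr I_{n,\gamma}$ it follows that $P_\ep\in\mathscr P_n$, continuously in $\ep$, and $P_\ep$ is real if $\gamma=0$.

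The singularity at $k=0$ therefore belongs to $\G(k)$, and is the same for all media.

\subsection{A vector bundle of rank $n+1$}

For $k\ne0$ we have $\G(k)=\nabla H^1_k$, where $H^1_k\subset H^1(\Omega)$ is defined by $k$-pseudoperiodic boundary conditions. For every $k$, let $\Pi(k)$ be the orthogonal projection onto
\[
\Bigl\{\nabla\phi:\ \phi\in H^1_k,\ \int_{\Omega/2}\phi=0\Bigr\}.
\]
The constraint is a nonzero functional on each $H^1_k$, and $\nabla$ is bounded below on its kernel by the Poincar\'e inequality. So $\Pi$ is continuous. It is also real.

Put $\alpha_j(k)=e^{ik_j}-1$ and $\phi_k=\prod_j(1+\alpha_j(k)y_j)\in H^1_k$. The mean of $\phi_k$ on $\Omega/2$ is $\prod_j(3+e^{ik_j})/4\ne0$. Thus
\[
\G(k)=\Ran\Pi(k)\oplus\C\,s(k)\quad(k\neq0),\qquad s(k)\equiv(1-\Pi(k))\nabla\phi_k ,
\]
and $s(k)\neq0$ for $k\ne0$. By the product rule,
\begin{equation}\label{eq:W0}
s(k)=W^\circ(k)\alpha(k),\qquad W^\circ(k)e_j\equiv(1-\Pi(k))\Bigl(\nabla y_j\prod_{l\ne j}(1+\alpha_l(k)y_l)\Bigr).
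\end{equation}
The maps $W^\circ(k):\C^3\to\ker\Pi(k)$ are continuous on $\T^3$, and $W^\circ(0)$ is an isomorphism onto the constant fields.

Consequently, $P\mapsto F\equiv P-\Pi$ identifies $\mathscr P_n$ with the space of {\it subbundles of $\ker\Pi$ of rank $n+1$ which contain the section $s$}. In particular, $F\in\mathscr K$. Dividing $s(k)$ by $|k|$ and letting $k\to0$ along the three axes, we find that
\begin{equation}\label{eq:const}
\Ran F(0)\text{ contains all constant fields.}
\end{equation}
This forces $n\ge2$. We define $c(P)\in H^2(\T^3;\Z)=\Z^3$ to be the first Chern class of $F$. Since $\C s$ is a trivial line bundle on $\{k_j=\pi\}$, we have $c(P_\ep)=c(\ep)$.

\begin{proposition}\label{prop:top}{\rm (Components of the spaces of projections.)}
Let $n\ge2$. Then $\mathscr P_n^\R$ is nonempty and path connected, and $c$ is a bijection from the set of path components of $\mathscr P_n$ onto $\Z^3$.
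\end{proposition}

\noindent Proposition \ref{prop:top} is proven in Appendix \ref{apx:top}. Together with Theorem \ref{thm:main}, it gives Theorem \ref{thm:class}.

We shall use \eqref{eq:const} through the following estimate.

\begin{proposition}\label{prop:small}{\rm (Small permittivity.)}
As $\delta\to0$, we have $\|(1-S_{\delta\ep})(1-P)\|\to0$, uniformly for $\ep$ and $P$ in compact subsets of $\mathscr E_\gamma$ and $\mathscr P_n$.
\end{proposition}

\begin{proof}
Let $\ep\le C$. Then $0\le1-S_{\delta\ep}\le1-S_{C\delta}$, and on $\D$ the latter operator is the Fourier multiplier $C\delta/(C\delta+|\xi|^2)$. Let $Q_\rho$ be the Fourier projection onto $|\xi|<\rho$. For $B\in\ker P\subset\D$,
\[
\|(1-S_{\delta\ep})B\|^2\le\langle B,(1-S_{\delta\ep})B\rangle\le\|Q_\rho B\|^2+C\delta\rho^{-2}\|B\|^2 .
\]
For small $\rho$, $Q_\rho(k)$ projects onto $e^{ik\cdot x}\C^3$ if $|k|<\rho$, and vanishes otherwise. By \eqref{eq:const} and continuity, $\|Q_\rho(1-P)\|\to0$ as $\rho\to0$. Take $\rho=\delta^{1/4}$.
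\end{proof}

\section{Effective media}\label{sec:eff}

\subsection{Nonlocal magnetic response}

An {\it effective medium} is a pair $(\ep,K)$, where $\ep\in\mathscr E_\gamma$ and $K\ge0$ is bounded. We associate with it the operator
\[
S(\ep,K)=\curl\,\bigl(\curl\,(1+K)\curl+\ep\bigr)^{-1}\curl .
\]
Writing the inverse variationally and maximizing first over gradients gives
\begin{equation}\label{eq:var}
\langle f,S(\ep,K)f\rangle=\max_{E\in\D\cap H^1}\Bigl\{2\re\langle f,\curl E\rangle-\|\curl E\|^2-\ep^\flat[E]-\langle\curl E,K\curl E\rangle\Bigr\}.
\end{equation}
By the resolvent identity, $S(\ep,K)=\Psi(S_\ep,K)$, where
\[
\Psi(S,K)=S(1+KS)^{-1}=S^{1/2}(1+S^{1/2}KS^{1/2})^{-1}S^{1/2}.
\]
Thus $S(\ep,K)$ vanishes on $\G$. If $K_\D$ is the compression of $K$ to $\D$, then
\begin{equation}\label{eq:add}
S(\ep,K)=(1+M_\ep^{-1}+K_\D)^{-1}\quad\text{on }\D .
\end{equation}
The map $\Psi$ is Lipschitz on the set $\{0\le S\le1,\ 0\le K\le2\}$. Indeed, $(1+KS)^{-1}=1-K\Psi(S,K)$ has norm at most $3$, and
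\[
\Psi(S_1,K_1)-\Psi(S_2,K_2)=(1+S_1K_1)^{-1}\bigl[S_1-S_2+S_1(K_2-K_1)S_2\bigr](1+K_2S_2)^{-1}.
\]

\subsection{A magneto-optic junction}

The operators $K$ which we can realize are determined by one small element with four terminals. Fix a smooth, radial $\varrho\ge0$ of integral one, supported in $|x|<0.05$. For $p=1,2$, define the {\it voltages} and the {\it leads}
\[
V_p(\psi)=(\varrho*\psi)(0.9e_p)-(\varrho*\psi)(-0.9e_p),\qquad
\Sigma_p^\pm=\bigl\{|x|<1.2:\ \dist(x,\pm[0.9,\infty)e_p)<0.1\bigr\}.
\]

\begin{proposition}\label{prop:junction}{\rm (Junction.)}
There is a positive definite Hermitian $2\times2$ matrix $\mathsf C$, depending only on $\gamma$ and real if and only if $\gamma=0$, with the following property. For each $\sigma>0$ there is a smooth $\mathsf e\ge0$ of the form \eqref{eq:eps}, supported in $|x|<1.1$, such that:
\begin{enumerate}
\item $\mathsf e[\nabla\psi]\ge(1-\sigma)\mathsf C[V(\psi)]$ for all $\psi\in H^1(\{|x|<1.2\})$.
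\item There is a linear map $\lambda\in\C^2\mapsto\psi_\lambda\in H^1(\{|x|<1.2\})$ such that $\psi_\lambda$ is constant on each lead, $V(\psi_\lambda)=\lambda$, and $\mathsf e[\nabla\psi_\lambda]\le(1+\sigma)\mathsf C[\lambda]$.
\end{enumerate}
\end{proposition}

\noindent Proposition \ref{prop:junction} is proven in Appendix \ref{apx:junction}. With the Pauli matrix $\sigma_2$, we may write
\begin{equation}\label{eq:b}
\mathsf C=R^{\mathsf T}(1+b\sigma_2)R,\qquad R\in GL_2(\R),\quad 0\le b<1 .
\end{equation}
Here $b>0$ if and only if $\gamma>0$.

\subsection{Realization of effective media}

\begin{theorem}\label{thm:real}{\rm (Realization with parameters.)}
Let $Z$ be a compact metric space and let $Z_0\subset Z$ be closed. Let $z\mapsto\ep_z\in\mathscr E_\gamma$ and $z\mapsto K'_z\in\mathscr K$ be continuous, with $K'_z\ge0$, and with $K'_z=0$ near $Z_0$. Set
\begin{equation}\label{eq:adm}
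K_z=\tfrac{1+b}2K'_z+\tfrac{1-b}2\overline{K'_z}.
\end{equation}
For each $\sigma>0$ there is a continuous family $z\mapsto\hat\ep_z\in\mathscr E_\gamma$ such that $\hat\ep_z=\ep_z$ on $Z_0$ and
\[
\|S_{\hat\ep_z}-S(\ep_z,K_z)\|\le\sigma\quad\text{for all }z\in Z .
\]
\end{theorem}

\section{Construction of media from insulated coils}\label{sec:coils}

We lower the permittivity on a thin frame and place coils inside the frame. An insulated coil contributes to $\ep^\flat[E]$ through the circulations of $E$, that is, through fluxes of $\curl E$. This produces the last term of \eqref{eq:var}.

Let $\kappa>0$ and $\ell>0$ be small, with $1/\ell\in4\Z$. The {\it frame} $U_\kappa$ is the set of points at which at least two of the coordinates $y_j$ lie within distance less than $\kappa\ell$ of $\ell\Z$. It is a neighborhood of the edges of the grid $\ell\Lambda$. Fix a smooth periodic $0\le\zeta\le1$, equal to $1$ on $U_\kappa$ and supported in $U_{2\kappa}$.

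We call $E$ {\it band limited to $\rho$} if its Fourier transform is supported in $|\xi|\le\rho$. In that case, for each bounded set $\mathcal O$, the Sobolev inequality gives
\begin{equation}\label{eq:band}
\sum_{m\in\Lambda}\|E\|^2_{C^2(\mathcal O+m)}\le C_{\rho,\mathcal O}\|E\|^2 .
\end{equation}

\subsection{Removing the frame}

\begin{proposition}\label{prop:frame}
For each $\sigma>0$ there is $\kappa>0$ such that, for all $\ell$, all $z\in Z$ and all $E\in H^1$,
\[
((1-\zeta)\ep_z)^\flat[E]\ge\ep_z^\flat[E]-\sigma\|E\|_{H^1}^2 .
\]
\end{proposition}

\begin{proof}
We omit $z$. Let $G\in\G$ minimize $\ep[E+G]$, and put $D=\ep(E+G)\in\D$. Taking difference quotients in the coercive equation $\ep(E+G)\perp\G$ gives $\|D\|_{H^1}\le C\|E\|_{H^1}$. Moreover,
\[
\ep^\flat[E]=2\re\langle D,E\rangle-\ep^{-1}[D],\qquad ((1-\zeta)\ep)^\flat[E]\ge2\re\langle D',E\rangle-\ep^{-1}[D']
\]
for every $D'\in\D$ which vanishes on $U_{2\kappa}$. It suffices to find such a $D'$ with $\|D'-D\|/\|E\|_{H^1}$ small.

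Let $D_\rho$ be the part of $D$ band limited to $\rho$. Choose a smooth $\varphi$ with $\varphi(t+1)=\varphi(t)+1$ and $0\le\varphi'\le3$, such that $\varphi(t)=0$ for $|t|\le2\kappa$ and $\varphi(t)=t$ for $4\kappa\le|t|\le1/2$. Regard $D_\rho$ as a closed 2-form, and let $D'$ be its pullback by the map $y_j\mapsto\ell\varphi(y_j/\ell)$. Then $D'$ is divergence-free. It vanishes on $U_{2\kappa}$, where the map has rank at most one. It equals $D_\rho$ outside a periodic set of relative measure $O(\kappa)$. By \eqref{eq:band},
\[
\|D'-D\|\le(C\rho^{-1}+C_\rho\kappa^{1/2})\|E\|_{H^1}.
\]
Choose first $\rho$ and then $\kappa$.
\end{proof}

\subsection{Winding the coils}

\begin{proposition}\label{prop:coil}
Fix small $\kappa,\sigma>0$ and finitely many pairs of real fields $h_{j,1},h_{j,2}\in C_c^\infty(\R^3;\R^3)$. There are a ball $\mathcal O$ and a constant $C$, independent of $\ell$, such that the following holds for all small $\ell$. There are open sets $N_j\subset U_\kappa\cap\mathcal O$, with all the sets $N_j+m$ $(m\in\Lambda)$ pairwise disjoint, and smooth $0\le\mathsf e_j\le C$ of the form \eqref{eq:eps}, compactly supported in $N_j$. For a smooth field $E$, put
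\[
\beta_j=\bigl(\langle h_{j,p},\curl E\rangle\bigr)_{p=1,2},\qquad |E|_{\mathcal O}=\|E\|_{C^2(\mathcal O)} .
\]
Then:
\begin{enumerate}
\item $\mathsf e_j[E+\nabla\phi]\ge(1-2\sigma)\mathsf C[\beta_j]-C\ell|E|_{\mathcal O}^2$ for every $\phi\in H^1(N_j)$.
\item $\mathsf e_j[E+\nabla\phi_j]\le(1+\sigma)\mathsf C[\beta_j]+C\ell|E|_{\mathcal O}^2$ for some $\phi_j$ with $\|\phi_j\|_{H^1(N_j)}\le C_\ell|E|_{\mathcal O}$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\it Step 1: Circuits in the grid.} Let $h=h_{j,p}$. Orient the faces $f$ of the grid $\ell\Lambda$, and orient the dual edges $f^*$ compatibly. Let $n_f$ be an integer nearest to $\ell^{-2}\int_{f^*}h$. The boundary of $\sum n_ff$ is a 1-cycle supported in a fixed bounded set. Up to a bounded rounding error, its coefficient on an edge is $\pm\ell^{-2}$ times the circulation of $h$ around the dual face. So these coefficients are bounded independently of $\ell$.

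Add both orientations of every grid edge in a fixed union of period cells, chosen to be a parallelepiped containing the origin and the cycle. The resulting directed multigraph is connected and has equal in- and out-degrees. It is therefore traversed by a single closed circuit $\Gamma_{j,p}$. This circuit has length $O(\ell^{-2})$ and visits each vertex $O(1)$ times. There are $O(\ell^{-3})$ relevant faces, so Stokes' theorem and a Riemann sum give
\begin{equation}\label{eq:circ}
\ell^2\oint_{\Gamma_{j,p}}E=\sum_f\int_{f^*}h\int_f\curl E+O(\ell)|E|_{\mathcal O}=\langle h_{j,p},\curl E\rangle+O(\ell)|E|_{\mathcal O}.
\end{equation}

{\it Step 2: Separating the strands.} Modulo $\Lambda$, the circuits together visit each vertex at most $L$ times, with $L$ independent of $\ell$. Rescale lengths by $1/\ell$. In the box $\{|y_i|<\kappa/2\}$, choose disjoint crosses, one for each $j$, each made of two segments parallel to $e_1$ and $e_2$ with a common midpoint. Replace one visit of $\Gamma_{j,p}$ to the origin by the $p$th segment of the $j$th cross, traversed in the direction $e_p$.

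For each class in $\Lambda/4\Lambda$, choose $L$ offsets in the same box. Displace each remaining visit by an offset belonging to the class of its vertex, using different offsets for different visits to the same vertex modulo periods. Join successive visits by segments.

Two such segments can be close only if their grid edges share a vertex. Distinct vertices of such edges lie in distinct classes, so distinct displaced endpoints have independent offsets. In three dimensions, generic offsets therefore prevent all intersections except at common endpoints. They also prevent further intersections with the crosses. These are finitely many conditions, independent of $\ell$, and we fix the offsets once and for all.

Return to the original scale. We have simple closed polygons in $U_{\kappa/2}$, again denoted $\Gamma_{j,p}$. They and their $\Lambda$-translates are disjoint, except that $\Gamma_{j,1}$ meets $\Gamma_{j,2}$ at the center $x_j$ of their cross, and likewise for translates. The displacement sweeps out an area $O(\ell^{-1})$, so \eqref{eq:circ} persists.

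{\it Step 3: The permittivity.} Let $r=c_0\ell$. Let $\Gamma'_{j,p}$ be $\Gamma_{j,p}$ with the short segment between $x_j\pm0.9re_p$ removed, and let $N_{j,p}$ be its open $0.1r$-neighborhood. Set
\[
N_{j,0}=\{|x-x_j|<1.2r\},\qquad N_j=N_{j,0}\cup N_{j,1}\cup N_{j,2}.
\]
Only finitely many local configurations occur after rescaling. Hence $c_0$ can be fixed, independently of $\ell$, so that the sets $N_j+m$ are disjoint subsets of $U_\kappa$, the tubes $N_{j,1},N_{j,2}$ are disjoint, and $N_{j,p}\cap N_{j,0}$ consists of the two leads $x_j+r\Sigma_p^\pm$. With $\mathsf e$ from Proposition \ref{prop:junction} and $\varrho_r=r^{-3}\varrho(\cdot/r)$, define
\[
\mathsf e_j(x)=\frac{\ell^4}{r}\,\mathsf e\Bigl(\frac{x-x_j}{r}\Bigr)+A\ell^2\sum_{p=1,2}\int_{\Gamma'_{j,p}}\varrho_r(x-x')\,|dx'| .
\]
The constant $A$ is chosen below, independently of $\ell$. The integrals are scalar and of size $O(r^{-2})$. So $\mathsf e_j$ has the form \eqref{eq:eps} and is bounded uniformly in $\ell$.

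{\it Step 4: The energy.} We omit $j$, except in $x_j$, $\mathsf e_j$ and $\beta_j$. Let $\lambda_p=\oint_{\Gamma_p}E$. Parameterize $\Gamma_p$ by arc length $\tau\in[0,L_p]$, starting and ending at $x_j$. By the finiteness of the local configurations and a partition of unity at scale $r$, there is a function $\tau:N_p\to[0,L_p]$ with
\[
|\nabla\tau|\le C,\qquad|\Gamma_p(\tau(x))-x|\le C\ell,
\]
which equals $0$ on the outgoing lead $x_j+r\Sigma_p^+$ and $L_p$ on the incoming lead $x_j+r\Sigma_p^-$.

On $N_0$, let $u_0(x)$ be the integral of $E$ along the segment from $x_j$ to $x$. On $N_p$, let $u_p(x)$ be its integral along $\Gamma_p$ up to $\Gamma_p(\tau(x))$, and then along the segment to $x$. By Stokes' theorem,
\[
|E-\nabla u_p|\le C\ell|E|_{\mathcal O}\quad\text{on }N_p,\qquad p=0,1,2.
\]
Given $\phi\in H^1(N)$, put $\psi_p=\phi+u_p$. For $p=1,2$,
\begin{equation}\label{eq:jump}
\psi_p=\psi_0\ \text{ on the outgoing lead},\qquad\psi_p=\psi_0+\lambda_p\ \text{ on the incoming lead}.
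\end{equation}
Conversely, every triple satisfying \eqref{eq:jump} arises in this way. The gradients of the $\psi_p$ define a single field $\nabla\psi$ on $N$, and
\begin{equation}\label{eq:closed}
\bigl|\mathsf e_j[E+\nabla\phi]^{1/2}-\mathsf e_j[\nabla\psi]^{1/2}\bigr|\le C\ell|E|_{\mathcal O}.
\end{equation}

Let $v=V(\psi_0(x_j+r\,\cdot))$. The increment of $\varrho_r*\psi_p$ along $\Gamma'_p$ is $\lambda_p-v_p$. Since $L_p\le C_1\ell^{-2}$, Proposition \ref{prop:junction} and the Cauchy-Schwarz inequality give
\[
\ell^{-4}\mathsf e_j[\nabla\psi]\ge(1-\sigma)\mathsf C[v]+\frac A{C_1}|\lambda-v|^2\ge(1-2\sigma)\mathsf C[\lambda],
\]
once $A$ is large. For the upper bound, take $\psi_0=\psi_\lambda((\cdot-x_j)/r)$, and let $\psi_p$ be the constant value of $\psi_0$ on the $p$th outgoing lead. Then \eqref{eq:jump} holds, and $\ell^{-4}\mathsf e_j[\nabla\psi]\le(1+\sigma)\mathsf C[\lambda]$. Both assertions follow from \eqref{eq:closed}, because $\ell^2\lambda=\beta_j+O(\ell)|E|_{\mathcal O}$ by \eqref{eq:circ}.
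\end{proof}

\subsection{Proof of Theorem \ref{thm:real}}

{\it Step 1: Reduction to finitely many coils.} Let $0\le K'\in\mathscr K$. Approximate $K'(k)^{1/2}$ uniformly by a trigonometric polynomial $Y(k)$ whose coefficients are finite sums of rank one operators built from fields in $C_c^\infty(\Omega)$. Then $K'$ is approximated by $Y^*Y$, whose form is a finite sum of terms
\[
\sum_{m\in\Lambda}|\langle h(\cdot-m),B\rangle|^2,\qquad h\in C_c^\infty(\R^3;\C^3).
\]
Write $h=h_1+ih_2$ with $h_p$ real, and $\beta_p=\langle h_p,B\rangle$. Then $|\langle h,B\rangle|^2=(1+\sigma_2)[\beta]$. The operation \eqref{eq:adm} changes this into $(1+b\sigma_2)[\beta]=\mathsf C[R^{-1}\beta]$, and we absorb the real matrix $R^{-1}$ into $(h_1,h_2)$.

By \eqref{eq:add}, $S(\ep,K)$ is Lipschitz in $K$. Using a partition of unity on $Z$, we may therefore assume that
\[
\langle B,K_zB\rangle=\sum_jw_j(z)\sum_{m\in\Lambda}\mathsf C\Bigl[\bigl(\langle h_{j,p}(\cdot-m),B\rangle\bigr)_{p=1,2}\Bigr].
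\]
Here the finitely many real fields $h_{j,p}$ do not depend on $z$, and the $w_j\ge0$ are continuous and vanish near $Z_0$.

{\it Step 2: The medium.} Choose a continuous $\theta:Z\to[0,1]$, equal to $0$ on $Z_0$ and to $1$ on the supports of all $w_j$. Let $\sigma'>0$. Take $\kappa$ from Proposition \ref{prop:frame} and then $\mathsf e_j$ from Proposition \ref{prop:coil}, both with $\sigma'$ in place of $\sigma$. For $0<\nu<1$, set
\[
\hat\ep_z=\bigl(1-(1-\nu)\theta(z)\zeta\bigr)\ep_z+\sum_jw_j(z)\sum_{m\in\Lambda}\mathsf e_j(\cdot-m).
\]
This is a continuous family in $\mathscr E_\gamma$ which equals $\ep_z$ on $Z_0$. It is bounded by a constant $C_*$ independent of $\ell$ and $\nu$. Put $\mathfrak a_z[E]=\ep_z^\flat[E]+\langle\curl E,K_z\curl E\rangle$. We claim that, for suitable $\ell$ and $\nu$,
\begin{equation}\label{eq:claim}
\bigl|\hat\ep_z^\flat[E]-\mathfrak a_z[E]\bigr|\le C_2\sigma'\|E\|_{H^1}^2\quad\text{for all }E\in H^1,\ z\in Z,
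\end{equation}
where $C_2$ is independent of $\sigma'$.

The form $\mathfrak a_z$ is bounded on $L^2$, since the $h_{j,p}$ are smooth, and $\hat\ep_z^\flat[E]\le C_*\|E\|^2$. Removing the frequencies $|\xi|>\rho$ changes $E$ by at most $\rho^{-1}\|E\|_{H^1}$ in $L^2$. So it suffices to prove \eqref{eq:claim} for $E$ band limited to a large $\rho$, which is fixed {\it before} $\ell$ and $\nu$.

{\it Step 3: Lower bound.} The infimum of a sum is at least the sum of the infima. Propositions \ref{prop:frame} and \ref{prop:coil}, with \eqref{eq:band}, therefore give
\[
\hat\ep_z^\flat[E]\ge\mathfrak a_z[E]-(1+2\|K_z\|)\sigma'\|E\|^2_{H^1}-C\ell\|E\|^2 .
\]

{\it Step 4: Upper bound.} If $\theta(z)<1$, then $K_z=0$ and $\hat\ep_z\le\ep_z$, so there is nothing to prove. Let $\theta(z)=1$, and let $\nabla\phi\in\G$ be the minimizer for $\ep_z^\flat[E]$. Let $\phi_{j,m}$ be the potential on $N_j+m$ given by part 2 of Proposition \ref{prop:coil}. Choose $\vartheta_j\in C_c^\infty(N_j)$ equal to $1$ near the support of $\mathsf e_j$, and put
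\[
\hat\phi=\phi+\sum_{j,m}\vartheta_j(\cdot-m)\,(\phi_{j,m}-\phi+c_m),
\]
where $c_m$ is the mean of $\phi$ on $\mathcal O+m$. The Poincar\'e inequality and \eqref{eq:band} give $\|\nabla\hat\phi\|\le C_\ell\|E\|$. Outside $U_\kappa$ we have $\hat\phi=\phi$. On each coil we have $\nabla\hat\phi=\nabla\phi_{j,m}$. The background permittivity in $U_\kappa$ is $\nu\ep_z$. Hence
\[
\hat\ep_z^\flat[E]\le\mathfrak a_z[E]+\|K_z\|\sigma'\|E\|_{H^1}^2+(C\ell+C_\ell\nu)\|E\|^2 .
\]
Choosing first $\ell$ and then $\nu$ proves \eqref{eq:claim}.

{\it Step 5: Conclusion.} On $\D\cap H^1$ we have $\ep_z^\flat[E]\ge c\|E\|^2$, so $\|\curl E\|^2+\mathfrak a_z[E]\ge c\|E\|_{H^1}^2$. By \eqref{eq:claim}, the quadratic forms in \eqref{eq:var} for $(\hat\ep_z,0)$ and for $(\ep_z,K_z)$ agree up to factors $1\pm C_2\sigma'/c$. The two maxima then agree up to the reciprocal factors. Since $0\le S(\ep_z,K_z)\le1$, we obtain $\|S_{\hat\ep_z}-S(\ep_z,K_z)\|=O(\sigma')$. \qed

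\section{Construction of gap-preserving deformations}\label{sec:deform}

\noindent{\it Proof of Theorem \ref{thm:main}.} When $\gamma=0$, all projections below are understood to be real. Let $Z$ be the closed unit ball in $\R^d$, with $d\ge0$. Suppose we are given continuous families
\[
z\in\partial Z\mapsto\ep_z\in\mathscr I_{n,\gamma},\qquad z\in Z\mapsto P_z\in\mathscr P_n,\qquad P_z=P_{\ep_z}\text{ on }\partial Z .
\]
We shall extend $\ep_z$ to a family $\hat\ep_z\in\mathscr I_{n,\gamma}$ on $Z$ such that
\begin{equation}\label{eq:goal}
\|P_{\hat\ep_z}-P_z\|<1/2 .
\end{equation}
This suffices. The spectral projections of $(1-t)P_z+tP_{\hat\ep_z}$ onto $(1/2,1]$ then form a homotopy in $\mathscr P_n$ which is fixed on $\partial Z$. The case $d=0$ and the case of constant boundary values give surjectivity on components and on homotopy groups. The existence of the extension gives injectivity.

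Write $\hat z=z/|z|$. After a radial reparameterization, we may assume $P_z=P_{\hat z}$ for $|z|\ge1/2$. Put
\[
F_z=P_z-\Pi,\qquad\D_-=\D\cap\Ran P_z\subset\Ran F_z,\qquad\D_+=\ker P_z\subset\ker F_z ,
\]
so that $\D=\D_-\oplus\D_+$.

{\it Step 1: A nearly resonant response.} Let $\eta=b/2$ if $\gamma>0$, and $\eta=1/2$ if $\gamma=0$. Let $\sigma>0$. By compactness, there is a real orthogonal projection $T$ of finite rank in $L^2(\Omega;\C^3)$ with $\|(1-T)F_z(k)\|\le\sigma$ for all $z$ and $k$. Regard $T$ as a periodic operator with constant fibers, and define
\[
K^\circ_z=T(1+\eta J_z)T,\qquad J_z=2F_z-1 .
\]
This operator has the form \eqref{eq:adm}. If $\gamma=0$, it is real and we take $K'_z=K^\circ_z$. If $\gamma>0$, we take
\[
K'_z=T\Bigl(1+\frac\eta2(J_z+\overline{J_z})+\frac\eta{2b}(J_z-\overline{J_z})\Bigr)T,
\]
which is nonnegative because $\eta+\eta/b\le1$. This is the point at which weak gyrotropy suffices: the response need only differ slightly from the resonant value $1$.

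The operator $K_z^\circ$ is within $5\sigma$ of
\[
K^\sharp_z=(1+\eta)F_z+(1-\eta)(1-F_z)T(1-F_z).
\]
The compression of $K_z^\sharp$ to $\D$ preserves $\D_\pm$. It equals $1+\eta$ on $\D_-$, and lies between $0$ and $1-\eta$ on $\D_+$.

{\it Step 2: A family of effective media.} For small $\delta>0$, define $(\ep_z,K_z)$ on $Z$ by
\[
(\ep_z,K_z)=\begin{cases}
\bigl((1-t+t\delta)\ep_{\hat z},\ tK_z^\circ\bigr),\quad t=\max(0,3-4|z|),&|z|\ge1/2,\\[2pt]
\bigl(\delta(2|z|\ep_{\hat z}+1-2|z|),\ K_z^\circ\bigr),&|z|\le1/2 .
\end{cases}
\]
This family satisfies the hypotheses of Theorem \ref{thm:real} with $Z_0=\partial Z$. Choose $0<\mu\le\eta$ so that, for every boundary medium, $M_{\ep_{\hat z}}^{-1}\ge1+\mu$ on $\D_-$ and $M_{\ep_{\hat z}}^{-1}\le1-\mu$ on $\D_+$. Let $\delta\le\mu/2$. We claim that there are self-adjoint operators $S_z^\sharp$, commuting with $P_z$, such that
\begin{equation}\label{eq:sharp}
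S_z^\sharp\le\frac1{2+\mu}\ \text{ on }\Ran P_z,\qquad S_z^\sharp\ge\frac1{2-\mu/2}\ \text{ on }\ker P_z,
\end{equation}
and $\sup_z\|S(\ep_z,K_z)-S^\sharp_z\|\to0$ as $\sigma,\delta\to0$.

For $|z|>1/2$, take $S^\sharp_z=S(\ep_z,tK_z^\sharp)$. It vanishes on $\G$. By \eqref{eq:add}, its inverse on $\D$ is
\[
1+(1-t+t\delta)M_{\ep_{\hat z}}^{-1}+t(K_z^\sharp)_\D .
\]
This operator is reduced by $\D_\pm$. It is at least $2+\mu$ on $\D_-$ and at most $2-\mu+\delta$ on $\D_+$.

For $|z|\le1/2$, Proposition \ref{prop:small} shows that $S_{\ep_z}$ is within $o(1)$ of $\tilde S_z=P_zS_{\ep_z}P_z+1-P_z$. Take $S_z^\sharp=\Psi(\tilde S_z,K_z^\sharp)$, which again vanishes on $\G$ and preserves $\D_\pm$. On $\D_-$ it equals $\tilde S_z(1+(1+\eta)\tilde S_z)^{-1}\le(2+\eta)^{-1}$. On $\D_+$ we have $\tilde S_z=1$, so $S_z^\sharp\ge(2-\eta)^{-1}$.

In both cases \eqref{eq:sharp} holds, and the claimed convergence follows from the Lipschitz continuity of $\Psi$.

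{\it Step 3: A family of permittivities.} Theorem \ref{thm:real} gives an extension $\hat\ep_z\in\mathscr E_\gamma$ of the boundary family for which $\sup_z\|S_{\hat\ep_z}-S_z^\sharp\|$ is as small as we please. The gap about $1/2$ in \eqref{eq:sharp} does not depend on $\sigma$ or $\delta$. Hence $1/2\notin\spec(S_{\hat\ep_z})$, and the Riesz formula gives \eqref{eq:goal}. Finally, the projections $P_{\hat\ep_z}(k)-\Pi(k)$ and $F_z(k)$ are at distance less than one, so they have equal rank. Thus $\hat\ep_z\in\mathscr I_{n,\gamma}$. \qed

\section{Spectra of domain wall operators}\label{sec:wall}

\noindent{\it Proof of Theorem \ref{thm:wall}.} Let $X=H(\curl)$. Consider Maxwell operators $M$ whose permittivities obey fixed positive upper and lower bounds. By the spectral theorem, a positive lower bound on $\dist(1,\spec M)$ is equivalent, with control of constants in both directions, to an estimate
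\begin{equation}\label{eq:inv}
\|u\|_X\le C\|(M-1)u\|_{X^*},\qquad u\in X .
\end{equation}

{\it Part 1.} By Theorem \ref{thm:class}, there is a transition within $\mathscr I_{n,\gamma}$. By compactness, \eqref{eq:inv} holds for all $M_{\ep_t}$ with one constant. Take a smooth real partition of unity $\sum_j\vartheta_j^2=1$ of bounded overlap, whose supports have diameter $O(\delta^{-1/2})$, and with $|\nabla\vartheta_j|\le C\delta^{1/2}$. On the support of $\vartheta_j$, the edge permittivity differs uniformly by $o(1)$ from some $\ep_{t_j}$. Since $\curl(\vartheta_ju)=\vartheta_j\curl u+\nabla\vartheta_j\times u$, we have
\[
(M_{\ep_{t_j}}-1)\vartheta_ju=\vartheta_j(M^\delta_{\rm edge}-1)u+r_j,\qquad\sum_j\|r_j\|_{X^*}^2=o(1)\|u\|_X^2 .
\]
Bounded overlap gives $\|\sum\vartheta_ju_j\|_X^2\le C\sum\|u_j\|_X^2$ and, by duality, $\sum\|\vartheta_jf\|_{X^*}^2\le C\|f\|_{X^*}^2$. Therefore
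\[
\|u\|_X^2\le C\sum_j\|\vartheta_ju\|_X^2\le C\|(M^\delta_{\rm edge}-1)u\|_{X^*}^2+o(1)\|u\|_X^2 .
\]
For small $\delta$ this is \eqref{eq:inv}, with a constant independent of $\chi$ and $\delta$.

{\it Part 2.} The invariants $n$ and $c$ are constant along gapped paths. So $1\in\spec(M_{\ep_{t_0}})$ for some $t_0\in(-1,1)$, and $t_0=\chi(x_0)$ for some $x_0$. Given $\sigma>0$, choose $u\in C_c^\infty$ with $\|u\|_X=1$ and $\|(M_{\ep_{t_0}}-1)u\|_{X^*}\le\sigma$. Translate $u$ by a lattice vector at bounded distance from $x_0/\delta$. For small $\delta$, the translate satisfies $\|(M^\delta_{\rm edge}-1)u\|_{X^*}\le2\sigma$. Hence the best constant in \eqref{eq:inv} tends to infinity. \qed

\section{Perspective and open problems}\label{sec:open}

The band index and the Chern vector account for every obstruction to deforming one three-dimensional photonic insulator into another. Locality and positivity of the permittivity, weakness of the magneto-optic effect, and the singularity at zero frequency create no additional phases.

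Two restrictions of our results lead to open problems. First, the deformations pass through media of high contrast and fine structure. Each deformation has finite contrast, but we give no bound on it. It would be of interest to count the components of $\mathscr I_{n,\gamma}$ under a prescribed bound on the contrast.

Second, the coils use the third dimension to avoid one another. Our theorems therefore do not classify planar crystals in a fixed polarization, as in \cite{HR,Wang}, and they do not address the questions on effective edge Hamiltonians raised in \cite{CMW}. In particular, we do not know whether the planar isotropic dielectrics with a given open gap form a connected set.

\appendix

\section{Components of the spaces of projections; Proof of Proposition \ref{prop:top}}\label{apx:top}

We use two known facts. Complex vector bundles of a given positive rank over $\T^3$ are classified by $c_1\in\Z^3$, and all values occur. Every complex vector bundle over $\T^3$ with an antilinear involution covering $k\mapsto-k$ is equivariantly trivial \cite{DG}; see also \cite{Panati}.

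Let $\mathcal F$ be a Hermitian bundle of rank $q=n+1\ge3$. In the real case, take $\mathcal F=\T^3\times\C^q$, and require all maps below to commute with the involutions. A {\it marking} of $\mathcal F$ is a continuous family $W(k):\C^3\to\mathcal F_k$ such that
\[
W(0)\text{ is injective},\qquad W(k)\alpha(k)\ne0\ \text{ for }k\ne0 .
\]
A bundle map $\iota:\mathcal F\to\ker\Pi$ is {\it compatible} with $W$ if $\iota W\alpha=s$. By Section \ref{sec:fb}, the range of an injective compatible map defines an element of $\mathscr P_n$. Every element arises in this way: if $\iota$ is an isomorphism of $\mathcal F$ onto $\Ran F$, then it is compatible with the marking $\iota^{-1}FW^\circ$, by \eqref{eq:W0} and \eqref{eq:const}.

{\it Step 1: Connecting markings.} Let $W_0$ and $W_1$ be markings. In the real case with $q=3$, assume that $\det W_0(0)$ and $\det W_1(0)$ have the same sign. Then $W_0(0)$ and $W_1(0)$ are joined by a path of injective maps. Extend it to any path $W_t$ of bundle maps from $W_0$ to $W_1$. On a small closed ball $\mathcal B$ about $k=0$, all $W_t(k)$ are injective.

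On $[0,1]\times(\T^3\setminus\operatorname{int}\mathcal B)$, the section $W_t\alpha$ is nonzero on the boundary. The base has dimension $4$ and the bundle has real rank $2q\ge6$. By general position, adding a section $v$ which vanishes on the boundary removes all zeros. We achieve this by adding $v\alpha^*/|\alpha|^2$ to $W_t$.

In the real case we first remove the zeros above the seven fixed points $k\ne0$. There, $W_t\alpha$ is a path in $\R^q$, which can be made to avoid the origin. Away from these points the involution is free, and we apply general position on the quotient.

Thus $W_0$ and $W_1$ are joined by markings. The same argument without the parameter $t$ shows that markings exist.

{\it Step 2: Connecting embeddings.} Let $W_t$ be a path of markings, constant near $t=0$ and $t=1$. Let $\iota_0,\iota_1$ be injective and compatible with $W_0,W_1$. Compatibility is an affine condition, with the local solutions
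\[
W^\circ(W_t^*W_t)^{-1}W_t^*\ \text{ near }k=0,\qquad \frac{s\,(W_t\alpha)^*}{|W_t\alpha|^2}\ \text{ for }k\ne0 .
\]
A partition of unity gives a path $\iota_t$ of compatible maps from $\iota_0$ to $\iota_1$. It remains to make these maps injective.

For $k\ne0$, $\iota_t$ is injective on the line $\C W_t\alpha$. Letting $k\to0$ along the axes gives $\iota_t(0)W_t(0)=W^\circ(0)$. So both $W_t(k)$ and $\iota_t(k)W_t(k)$ are injective for $k$ in a small ball. Let $0\le\vartheta\le1$ be an even cutoff supported in that ball and equal to $1$ near $0$. Put
\[
N_t=\vartheta\,\pi_t+(1-\vartheta)\pi'_t,
\]
where $\pi_t$ and $\pi'_t$ are the orthogonal projections of $\mathcal F$ onto $(\Ran W_t)^\perp$ and $(W_t\alpha)^\perp$. Then $N_tW_t\alpha=0$, and $\iota_t$ is injective on $\ker N_t$. By compactness,
\[
|\iota_tv|^2+t^2(1-t)^2|N_tv|^2\ge c|v|^2,\qquad c>0 .
\]

Embed $\mathcal F$ isometrically in a trivial bundle. Send the basis of that bundle to members of an orthonormal sequence of real, divergence-free fields in $C_c^\infty(\Omega)$. These fields lie in $\ker\Pi(k)$ for every $k$, and tend weakly to zero. Going far enough along the sequence, we obtain an isometry $\jmath:\mathcal F\to\ker\Pi$ with $\|\jmath^*\iota_t\|<c/2$ for all $t$. The maps $\iota_t+t(1-t)\jmath N_t$ are injective and compatible, and join $\iota_0$ to $\iota_1$. For a single marking, the same construction gives an injective compatible map $\iota+\jmath N$.

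{\it Step 3: Conclusion.} Every $\mathcal F$ has a marking and an injective compatible map. So every Chern vector occurs, and $\mathscr P_n^\R\ne\emptyset$.

Two elements of $\mathscr P_n$ with equal Chern vectors, or any two elements of $\mathscr P_n^\R$, are represented by pairs $(\iota_0,W_0)$ and $(\iota_1,W_1)$ on the same bundle $\mathcal F$. In the real case with $q=3$, replacing $(\iota_1,W_1)$ by $(-\iota_1,-W_1)$ if necessary ensures the sign condition. Steps 1 and 2 then connect the two elements. \qed

\section{The junction; Proof of Proposition \ref{prop:junction}}\label{apx:junction}

Let $\mathbb B$ be the open unit ball. Its four caps $\{x\in\mathbb B:\pm x_p>3/4\}$, $p=1,2$, have disjoint closures. Let $\mathsf e_0=1+ig\times{}$, with $g\in C_c^\infty(\mathbb B;\R^3)$ and $|g|\le\gamma$. Define
\begin{equation}\label{eq:cap}
\mathsf C[\lambda]=\min\Bigl\{\int_{\mathbb B}\overline{\nabla\psi}\cdot\mathsf e_0\nabla\psi:\ \psi\in H^1(\mathbb B)\text{ constant on each cap},\ V(\psi)=\lambda\Bigr\}.
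\end{equation}
This is a positive definite Hermitian form. The minimizer $\psi_\lambda$ of mean zero is unique and linear in $\lambda$. If $\gamma=0$, then $g=0$ and $\mathsf C$ is real.

{\it Step 1: Choice of $g$ when $\gamma>0$.} Let $\psi_1,\psi_2$ be the real minimizers for $g=0$ and $\lambda=(1,0),(0,1)$. By uniqueness, $\psi_1$ is odd in $x_1$ and even in $x_2,x_3$. The function $\operatorname{sgn}(x_1)|\psi_1|$ is also a minimizer, so $\psi_1\ge0$ for $x_1>0$. Outside the caps, $\psi_1$ is harmonic and not identically zero. By Hopf's lemma, $\nabla\psi_1(0)$ is a positive multiple of $e_1$. Likewise, $\nabla\psi_2(0)$ is a positive multiple of $e_2$.

The first variation of \eqref{eq:cap} in $g$ gives
\[
\mathsf C[(1,i)]-\mathsf C[(1,-i)]=4\int g\cdot(\nabla\psi_1\times\nabla\psi_2)+O(\|g\|_\infty^2).
\]
Take $g$ to be a small positive multiple of $e_3$ times a bump function supported near $0$. The difference is then nonzero, so $\mathsf C$ is not real. We fix this $g$.

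{\it Step 2: Lower bound.} Choose a smooth $\zeta_0\ge0$ on $\R^3$ which is positive exactly on the caps. Let $\mathsf C_A[\lambda]$ be the minimum of $\int_{\mathbb B}\overline{\nabla\psi}\cdot(\mathsf e_0+A\zeta_0)\nabla\psi$ under the sole constraint $V(\psi)=\lambda$. These forms increase with $A$ and are bounded by $\mathsf C$. Their minimizers of mean zero are bounded in $H^1$, and every weak limit as $A\to\infty$ is constant on each cap. By lower semicontinuity, $\mathsf C_A\to\mathsf C$. Fix $A$ with $\mathsf C_A\ge(1-\sigma)\mathsf C$.

{\it Step 3: Upper bound.} Extend $\psi_\lambda$ to $1<|x|<1.2$ by $\psi_\lambda(x/|x|^2)$. The part of each lead inside $\mathbb B$ lies in the corresponding cap, and inversion maps the outer part into that cap. So the extension is constant on each lead. Set
\[
\mathsf e=\vartheta\,\mathsf e_0+A\zeta_0,
\]
where $0\le\vartheta\le1$ is smooth, equal to $1$ on $\mathbb B$, and supported in a slightly larger ball. Part 1 follows from Step 2. Since $\zeta_0\nabla\psi_\lambda=0$, the difference $\mathsf e[\nabla\psi_\lambda]-\mathsf C[\lambda]$ is at most the Dirichlet integral of $\psi_\lambda$ over a thin shell. This is at most $\sigma\mathsf C[\lambda]$ when the shell is thin enough, which proves part 2. \qed

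\end{document}
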